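\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,dsfont}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\W}{\mathbb W}
\newcommand{\I}{\mathds 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\vv}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\law}[1]{\mathscr L_{X_{n\delta}^{\delta,#1}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Ergodicity of modified Euler schemes: a short proof]{A short proof of geometric ergodicity for modified Euler schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

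\begin{abstract}
Bao, Majka and Wang proved that a class of modified Euler schemes for SDEs with super-linear drifts is geometrically ergodic under the sum of the total variation and $L^1$-Wasserstein distances, uniformly in the step size. We give a short self-contained proof, with a larger rate and for a range of step sizes containing theirs. It rests on one identity: under the maximal reflection coupling, a Gaussian step acts on the error function of the distance exactly as a linear contraction of its argument. The same proof gives $L^1$-Wasserstein contraction for the whole class, and a few more lines give ergodicity under the weighted total variation distance.
\end{abstract}

\maketitle

\section{Introduction and main result}

The Euler--Maruyama (EM) scheme may diverge when the drift grows faster than linearly. Two standard remedies are taming \cite{HJK} and truncation \cite{Mao}. Their use in sampling, see e.g.\ \cite{BDMS}, calls for ergodicity estimates that do not deteriorate as the step size tends to zero.

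For drifts that are dissipative only at infinity, such estimates are usually obtained by coupling. For diffusions, the reflection coupling of \cite{LR} was combined with concave distance functions in \cite{CW,Eberle}. Eberle and Majka \cite{EM} carried this method over to Markov chains, and Huang, Majka and Wang \cite{HMW} simplified the distance functions and allowed general noise. De Bortoli and Durmus \cite{DD} took another route, through Foster--Lyapunov and multi-step minorization conditions, and obtained total variation and Wasserstein bounds for autoregressive models with Gaussian noise. Their minorization extends an estimate of Durmus and Moulines \cite[Section 6]{DM}.

Bao, Majka and Wang \cite{BMW} treated the classical, tamed and truncated EM schemes in one framework. Their proof follows \cite{HMW}. It uses a refined basic coupling with a cut-off, lower bounds on the meeting probability and on a one-sided second moment of the distance, and a Taylor expansion in three regimes. A second coupling and a further fluctuation estimate are needed for the $L^1$-Wasserstein distance.

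In this note we choose the distance function so that the effect of the noise can be computed exactly. Let $h(r)=\int_0^r\e^{-Cw^2}\dd w$. If two points at distance $r$ take reflection-coupled Gaussian steps of variance $\delta$, then their new distance $D$ satisfies
\begin{equation}\label{idea}
\E D=r\quad\text{and}\quad \E h(D)=h\big(r/\sqrt{1+8C\delta}\,\big).
\end{equation}
The contraction in the second formula outweighs an expansion by the factor $1+C\delta$ due to the drift. It follows at once that $h(r)+\vv r$ is contracted for a suitable $\vv>0$. No fluctuation estimate, minorization condition or ergodic theorem is needed. The coupling and the ingredients of \eqref{idea} are known, see Remark \ref{credit}. Our contribution is to use \eqref{idea} to obtain a one-step contraction.

Consider the SDE $\dd X_t=b(X_t)\,\dd t+\dd W_t$ on $\R^d$. The modified EM scheme of \cite{BMW} with step size $\delta>0$ is
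\begin{equation}\label{scheme}
X^\delta_{(n+1)\delta}=T(X^\delta_{n\delta})+\delta^{1/2}\xi_{n+1},\qquad
T(x):=\pi^{(\delta)}(x)+\delta\, b^{(\delta)}\big(\pi^{(\delta)}(x)\big).
\end{equation}
Here $(\xi_n)_{n\ge1}$ are i.i.d.\ standard Gaussian vectors, $b^{(\delta)}$ approximates $b$, and $\pi^{(\delta)}:\R^d\to\R^d$ satisfies
\begin{equation}\label{pi}
|\pi^{(\delta)}(x)-\pi^{(\delta)}(y)|\le|x-y|,\quad x,y\in\R^d.
\end{equation}
For the tamed scheme, $\pi^{(\delta)}$ is the identity. For the truncated scheme, it is the projection onto a large ball. We write $\law{x}$ for the law of $X^\delta_{n\delta}$ when $X_0^\delta=x$. For a cost function $\rho$, let $\W_\rho(\mu,\nu)$ be the infimum of $\E\rho(X,Y)$ over all couplings $(X,Y)$ of $\mu$ and $\nu$. The cost $|x-y|$ gives the $L^1$-Wasserstein distance $\W_1$.

\subsection{The mixed distance and the $L^1$-Wasserstein distance}
Let $B_R$ be the closed ball of radius $R$ about the origin. As in \cite{BMW}, we assume that there are constants $R,C_R,K_R\ge1$, $K_R^*>0$, $\theta\in(0,1/2)$ and $\delta_0\in(0,1]$ such that, for all $\delta\in(0,\delta_0]$ and $x,y\in\R^d$,
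\begin{enumerate}
\item[$({\bf H}_1)$] $\displaystyle\big|b^{(\delta)}(\pi^{(\delta)}(x))-b^{(\delta)}(\pi^{(\delta)}(y))\big|\le
\begin{cases}C_R|x-y|&\text{if }x,y\in B_R,\\ K_R\delta^{-\theta}|x-y|&\text{otherwise;}\end{cases}$
\item[$({\bf H}_2)$] if $x\notin B_R$ or $y\notin B_R$, then
\[
\big\langle\pi^{(\delta)}(x)-\pi^{(\delta)}(y),\,b^{(\delta)}(\pi^{(\delta)}(x))-b^{(\delta)}(\pi^{(\delta)}(y))\big\rangle\le-K_R^*\big|\pi^{(\delta)}(x)-\pi^{(\delta)}(y)\big|^2.
\]
\end{enumerate}
Examples can be found in \cite[Section 2]{BMW}. Set $\rho_1(x,y)=\I_{\{x\ne y\}}+|x-y|$ and
\begin{gather}
\delta_*:=\delta_0\wedge(K_R^*/K_R^2)^{\frac1{1-2\theta}}\wedge(2K_R^*)^{-1}\wedge(16C_R)^{-1},\label{step}\\
\lambda:=\tfrac14(2C_R\wedge K_R^*)\,\e^{-4C_RR^2},\qquad M:=14\,C_R^{1/2}\,\e^{4C_RR^2}.\notag
\end{gather}
Our main result is the following.

\begin{theorem}\label{main}
Assume \eqref{pi}, $({\bf H}_1)$ and $({\bf H}_2)$. Then, for all $\delta\in(0,\delta_*]$, $x,y\in\R^d$ and integers $n\ge0$,
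\begin{align}
\W_{\rho_1}\big(\law{x},\law{y}\big)&\le M\e^{-\lambda n\delta}\rho_1(x,y),\label{mixed}\\
\W_1\big(\law{x},\law{y}\big)&\le 2\e^{4C_RR^2}\e^{-\lambda n\delta}|x-y|.\label{wone}
\end{align}
\end{theorem}

To recover the main theorem of \cite{BMW}, we recall its constants. Let $J\in(0,1]$ be the common mass of two standard Gaussian laws whose means are at distance one, denoted there by $J(1)$. Put
\begin{gather*}
\delta_1=\delta_0\wedge(K_R^*/K_R^2)^{\frac1{1-2\theta}}\wedge(2K_R^*)^{-1}\wedge(4RC_R)^{-2},\\
c_*=\frac{32RC_R(1+C_R)^2}{J},\qquad a=\frac{8c_*}{J}+2C_R+K_R^*,\\
\lambda_1=\frac{aJ}{4(a+2)}\wedge\frac{4RC_Rc_*\e^{-2Rc_*}}{a+2}\wedge\frac{Rc_*K_R^*\e^{-2Rc_*}}{a+2}.
\end{gather*}

\begin{corollary}\label{cor}
We have $\delta_1\le\delta_*$ and $\lambda_1\le\e^{-251C_RR^2}\lambda$. Hence, under \eqref{pi}, $({\bf H}_1)$ and $({\bf H}_2)$, the bound \eqref{mixed} holds with the rate $\lambda_1$ for all $\delta\in(0,\delta_1]$. This is \cite[Theorem 1.2]{BMW}.
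\end{corollary}

\begin{remark}
In \cite[Theorem 1.6]{BMW}, a bound of the form \eqref{wone} is proved only when $\pi^{(\delta)}$ is the identity, and \cite[Remark 1.7]{BMW} explains why that proof excludes the truncated scheme. No such restriction arises here. We have not optimized the exponent in $\lambda$; see \cite{DD,EM} for a finer study of the rates of EM schemes.
\end{remark}

\subsection{The weighted total variation distance}
Set $\rho_2(x,y)=(2+|x|^2+|y|^2)\I_{\{x\neq y\}}$. Then $\W_{\rho_2}$ is the total variation distance with weight $1+|x|^2$, see \cite{HM}.

\begin{theorem}\label{weighted}
In addition to the assumptions of Theorem $\ref{main}$, suppose that $\pi^{(\delta)}(0)=0$ and $b_0:=\sup_{\delta\in(0,\delta_0]}|b^{(\delta)}(0)|<\infty$. Then there is a constant $M'>0$ such that, for all $\delta\in(0,\delta_*]$, $x,y\in\R^d$ and integers $n\ge0$,
\[
\W_{\rho_2}\big(\law{x},\law{y}\big)\le M'\e^{-\lambda n\delta}\rho_2(x,y).
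\]
\end{theorem}

This contains \cite[Theorem 1.4]{BMW}, with a rate that no longer depends on the dimension. We do not revisit the application in \cite{BMW} to the error between invariant measures.

Section \ref{sec2} contains the complete proofs of Theorem \ref{main} and Corollary \ref{cor}. Theorem \ref{weighted} is deduced in Section \ref{sec3}. In Section \ref{sec4} we compare our constants with those of \cite[Theorems 1.4 and 1.6]{BMW}. From now on we write $C=C_R$ and $K=K_R^*$, and fix $\delta\in(0,\delta_*]$.

\section{Proof of Theorem \ref{main}}\label{sec2}

The assumptions enter only through the following elementary bound, which is also the starting point in \cite{BMW}.

\begin{lemma}\label{drift}
For all $x,y\in\R^d$, with $r=|x-y|$,
\[
|T(x)-T(y)|\le\begin{cases}(1+C\delta)r&\text{always},\\ (1-K\delta/2)r&\text{if }r>2R.\end{cases}
\]
\end{lemma}

\begin{proof}
If $x,y\in B_R$, then $r\le2R$, and the bound follows from \eqref{pi} and $({\bf H}_1)$. Otherwise, expanding the square and using $({\bf H}_1)$ and $({\bf H}_2)$ gives
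\[
|T(x)-T(y)|^2\le(1-2K\delta)|\pi^{(\delta)}(x)-\pi^{(\delta)}(y)|^2+K_R^2\delta^{2-2\theta}r^2\le(1-K\delta)r^2,
\]
by \eqref{pi}, $2K\delta\le1$ and $K_R^2\delta^{1-2\theta}\le K$. Finally, $\sqrt{1-K\delta}\le1-K\delta/2$.
\end{proof}

Next we recall the maximal reflection coupling. Let $p_u$ be the density of $N(u,\delta I_d)$. For $u\ne v$, put
\[
e=\frac{u-v}{|u-v|},\qquad \ell(z)=\langle 2z-u-v,e\rangle,\qquad \sigma(z)=z-\ell(z)e.
\]
Thus $\sigma$ is the reflection exchanging $u$ and $v$. It preserves Lebesgue measure, exchanges $p_u$ and $p_v$, and satisfies $\ell\circ\sigma=-\ell$. Moreover, $\{p_u>p_v\}=\{\ell>0\}$. Draw $X$ with density $p_u$ and, independently, $U$ uniform on $[0,1]$, and set
\begin{equation}\label{coupling}
Y=\begin{cases}X&\text{if }Up_u(X)\le p_v(X),\\ \sigma(X)&\text{otherwise.}\end{cases}
\end{equation}
If $u=v$, set $Y=X$. Below, $\eta$ is a standard Gaussian variable on $\R$.

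\begin{lemma}\label{odd}
$Y$ has density $p_v$. For every odd measurable $F:\R\to\R$ of at most linear growth,
\[
\E F(|X-Y|)=\E F\big(|u-v|+2\delta^{1/2}\eta\big).
\]
\end{lemma}

\begin{proof}
The case $u=v$ is trivial, so let $u\neq v$. The density of $Y$ is
\[
p_u\wedge p_v+(p_u-p_v)^+\circ\sigma=p_u\wedge p_v+(p_v-p_u)^+=p_v.
\]
Since $F(0)=0$ and $|z-\sigma(z)|=|\ell(z)|$, we have
\[
\E F(|X-Y|)=\int_{\{\ell>0\}}F(\ell)\,(p_u-p_v)\,\dd z=\int_{\R^d}F(\ell)\,p_u\,\dd z=\E F(\ell(X)).
\]
In the second equality we substituted $z\mapsto\sigma(z)$ in the term with $p_v$ and used that $F$ is odd. It remains to note that $\ell(X)$ has law $N(|u-v|,4\delta)$.
\end{proof}

We apply the lemma to $F(r)=r$ and to the odd non-decreasing functions
\[
\Phi_s(r):=\E\sgn\big(r+s^{1/2}\eta\big),\qquad s\ge0.
\]
Thus $\Phi_0=\sgn$, and for $s,c>0$ and $r\ge0$,
\begin{equation}\label{Phi}
\Phi_s(r)=\sqrt{2/\pi}\int_0^{r/\sqrt s}\e^{-w^2/2}\,\dd w\le \frac r{\sqrt s},\qquad \Phi_s(cr)=\Phi_{s/c^2}(r).
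\end{equation}
Since the variances of independent Gaussians add, $\E\Phi_s(r+2\delta^{1/2}\eta)=\Phi_{s+4\delta}(r)$ for all $s\ge0$.

Now let $(X_0,Y_0)=(x,y)$. Given $(X_n,Y_n)$, draw $(X_{n+1},Y_{n+1})$ by \eqref{coupling} with $u=T(X_n)$, $v=T(Y_n)$ and fresh randomness. Let $(\mathscr F_n)_{n\ge0}$ be the filtration of this chain, and put
\[
D_n=|X_n-Y_n|,\qquad\widehat D_n=|T(X_n)-T(Y_n)|.
\]
By Lemma \ref{odd}, $(X_n,Y_n)$ is a coupling of $\law{x}$ and $\law{y}$, and
\begin{equation}\label{key}
\E(D_{n+1}\mid\mathscr F_n)=\widehat D_n,\qquad
\E\big(\Phi_s(D_{n+1})\mid\mathscr F_n\big)=\Phi_{s+4\delta}(\widehat D_n),\quad s\ge0.
\end{equation}

\begin{remark}\label{credit}
The coupling \eqref{coupling} is the discrete form of the coupling of \cite{LR}, and is used in \cite{BDJ,DM,EM,DD}. Lemma \ref{odd} is the reflection principle; an analytic counterpart is the comparison of moduli of continuity with a one-dimensional heat equation \cite{AC}. The first identity in \eqref{key} appears in \cite{EM}. The second underlies the total variation bounds of \cite[Section 6]{DM} and \cite{DD}, and the iteration in Step 2 below is theirs. Gaussian integrals such as $h$ occur in the distance functions for diffusions in \cite{CW,Eberle}. Adding a small linear term to a bounded concave function is a device used in \cite{HMW,BMW}.
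\end{remark}

\begin{proof}[Proof of Theorem $\ref{main}$]
\emph{Step 1: the mean distance.} Put
\[
\vv=\e^{-4CR^2},\qquad h(r)=\int_0^r\e^{-Cw^2}\,\dd w,\qquad f(r)=h(r)+\vv r,
\]
so that $\vv r\le f(r)\le2r$ for $r\ge0$. The function $h$ is a constant multiple of $\Phi_{1/(2C)}$. Writing $t=C\delta$, we therefore obtain from \eqref{key} and \eqref{Phi} that
\[
\E\big(f(D_{n+1})\mid\mathscr F_n\big)=h\big(\widehat D_n/\sqrt{1+8t}\,\big)+\vv\widehat D_n.
\]
Since $t\le1/16$, we have $(1-2t)^2(1+8t)-(1+t)^2=t(2-29t+32t^2)>0$. With $r=D_n$, Lemma \ref{drift} thus gives $\widehat D_n/\sqrt{1+8t}\le(1-2t)r$. As $h$ is increasing and concave on $[0,\infty)$,
\[
h\big(\widehat D_n/\sqrt{1+8t}\,\big)\le h\big((1-2t)r\big)\le h(r)-2tr\,h'(r).
\]
Using Lemma \ref{drift} again, and $\e^{-Cr^2}\ge\vv$ for $r\le2R$, we find
\[
\E\big(f(D_{n+1})\mid\mathscr F_n\big)-f(r)\le-2C\delta r\e^{-Cr^2}+\vv(\widehat D_n-r)
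\le\begin{cases}-C\vv\delta r&\text{if }r\le2R,\\ -K\vv\delta r/2&\text{if }r>2R.\end{cases}
\]
In both cases the right-hand side is at most $-2\lambda\delta r\le-\lambda\delta f(r)$. Hence $\E f(D_n)\le\e^{-\lambda n\delta}f(D_0)$, and so
\begin{equation}\label{mean}
\E D_n\le2\vv^{-1}\e^{-\lambda n\delta}|x-y|.
\end{equation}
This proves \eqref{wone}.

\emph{Step 2: the probability of not having met.} Let $L=1+C\delta$. By \eqref{key}, Lemma \ref{drift} and \eqref{Phi},
\[
\E\Phi_s(D_{j+1})\le\E\Phi_{s+4\delta}(LD_j)=\E\Phi_{(s+4\delta)/L^2}(D_j),\qquad s\ge0,\ j\ge0.
\]
Let $m=\lfloor1/(C\delta)\rfloor$, so that $1/(2C)\le m\delta\le1/C$. Since $\lambda\le C$, both $L^m$ and $\e^{\lambda m\delta}$ are at most $\e$. If $n\ge m$, we apply the last inequality $m$ times, starting from $s=0$. This gives
\[
\P(X_n\ne Y_n)=\E\Phi_0(D_n)\le\E\Phi_{s_m}(D_{n-m}),\qquad
s_m=4\delta\sum_{j=1}^mL^{-2j}\ge\frac{4m\delta}{L^{2m}}\ge\frac{2}{C\e^2}.
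\]
By \eqref{Phi} and \eqref{mean}, it follows that
\[
\P(X_n\ne Y_n)\le s_m^{-1/2}\,\E D_{n-m}\le \e^2\sqrt{2C}\,\vv^{-1}\e^{-\lambda n\delta}|x-y|.
\]
If $n<m$, we use that $x=y$ forces $X_n=Y_n$, so that $\P(X_n\ne Y_n)\le\I_{\{x\ne y\}}\le\e^{1-\lambda n\delta}\I_{\{x\ne y\}}$. As $\sqrt2\,\e^2<12$, in both cases
\begin{equation}\label{meet}
\P(X_n\ne Y_n)\le12\sqrt C\,\vv^{-1}\e^{-\lambda n\delta}\rho_1(x,y).
\end{equation}
Adding \eqref{mean} and \eqref{meet} proves \eqref{mixed}.
\end{proof}

\begin{proof}[Proof of Corollary $\ref{cor}$]
Since $R,C\ge1$, we have $(4RC)^{-2}\le(16C)^{-1}$, so $\delta_1\le\delta_*$. Moreover, $a\ge8c_*$, $c_*\ge128RC$ and $R\le\e^{CR^2}$. The last two terms in the definition of $\lambda_1$ therefore give
\[
\lambda_1\le\frac R8(4C\wedge K)\e^{-2Rc_*}\le\frac14(2C\wedge K)\e^{-255CR^2}=\e^{-251CR^2}\lambda.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{weighted}}\label{sec3}

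In the spirit of \cite{HM,DD}, we combine \eqref{meet} with a Lyapunov condition. Put $V(x)=1+|x|^2$ and $q=K\delta/2\in(0,1/4]$.

\begin{lemma}\label{lyap}
There is a constant $B\ge1$, independent of $\delta$, such that for all $x\in\R^d$,
\[
\E V\big(T(x)+\delta^{1/2}\xi_1\big)\le(1-q)V(x)+qB.
\]
\end{lemma}

\begin{proof}
Lemma \ref{drift} with $y=0$ and the bound $|T(0)|\le b_0\delta$ give
\[
|T(x)|\le(1-q)|x|+qA,\qquad A:=2\big((2C+K)R+b_0\big)/K.
\]
By convexity, $|T(x)|^2\le(1-q)|x|^2+qA^2$. Since $\E V(T(x)+\delta^{1/2}\xi_1)=1+|T(x)|^2+d\delta$, we may take $B=1+A^2+2d/K$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{weighted}$]
For the coupling of Section \ref{sec2}, let $G_n=\E\rho_2(X_n,Y_n)$. The two chains stay together once they have met. Hence Lemma \ref{lyap}, \eqref{meet} and $\rho_1\le\rho_2$ yield
\begin{align*}
G_{n+1}&\le\E\big[\I_{\{X_n\ne Y_n\}}\big(V(X_{n+1})+V(Y_{n+1})\big)\big]\\
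&\le(1-q)G_n+2qB\,\P(X_n\ne Y_n)\le(1-q)G_n+2qBM\e^{-\lambda n\delta}G_0.
\end{align*}
Since $\lambda\le K/4$, we have $1-q/2\le\e^{-\lambda\delta}$. Induction now gives $G_n\le4BM\e^{-\lambda n\delta}G_0$, which is the assertion with $M'=4BM$.
\end{proof}

\section{Comparison of the remaining constants}\label{sec4}

This section is not used in the proofs above. The symbols not defined here are those of \cite[Sections 1.2 and 1.3]{BMW}.

\subsection{The weighted total variation distance}
The step size bound in \cite[Theorem 1.4]{BMW} satisfies $\delta_2\le\delta_1\le\delta_*$. The definitions of the constants in that theorem give
\[
\lambda_2\le\frac{K\vv_\star}{16c_\star},\qquad
\vv_\star\le\frac{c_\star^2\,\e^{-c_\star(1+r_{\mathcal D})}}{128c_0},\qquad
c_\star\ge32Cr_{\mathcal D},\qquad c_0\ge1+\frac{KR^2}2,
\]
where $r_{\mathcal D}=\sup\{|x-y|:2+|x|^2+|y|^2<8c_0/K\}$. Taking $y=-x$ with $|x|=R$ shows that $r_{\mathcal D}\ge2R$. Since $K/c_0\le2\wedge K$ and $c_\star\e^{-c_\star}\le1$, we obtain
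\[
\lambda_2\le2^{-11}(2\wedge K)\,\e^{-128CR^2}\le\lambda.
\]
Thus Theorem \ref{weighted} implies \cite[Theorem 1.4]{BMW}.

\subsection{The $L^1$-Wasserstein distance}
Let $\pi^{(\delta)}$ be the identity. Then the proof of Lemma \ref{drift} does not need $2K\delta\le1$, so Theorem \ref{main} holds without the term $(2K_R^*)^{-1}$ in \eqref{step}. The constants in \cite[Theorem 1.6]{BMW} depend on a parameter $c^*$, and the proof given there uses the inequality $c^*>16RC/(r_0^*r_0)$, in which $r_0^*r_0\le1$. Whenever $c^*\ge16RC$, their definitions give
\[
\delta_3\le\delta_0\wedge(K/K_R^2)^{\frac1{1-2\theta}}\wedge(16C)^{-1},\qquad
\lambda_3\le\big(C\wedge(K/2)\big)\e^{-2Rc^*}\le\lambda,
\]
so \eqref{wone} implies that theorem. Some proviso on $c^*$ is necessary. Indeed, $c^*$ contains the term $\ln(CK)/(2R)$, so the formula for $\lambda_3$ tends to infinity as $K\downarrow0$, whereas for $b^{(\delta)}(x)=-Kx$ the left-hand side of \eqref{wone} equals $(1-K\delta)^n|x-y|$. The rate $\lambda$ is valid for every $K>0$.

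\end{document}
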